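\documentclass[review,1p,number]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dinf}{d_\infty}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Distance Spaces, Tight Spans and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for every $n \geq 0$, when distances $d(x,y)$ on a set $X$ can be realized as the distances between externally hyperconvex subsets of a hyperconvex metric space of covering dimension at most $n$. This happens exactly when $d$ satisfies an inequality on $2n+2$ points, and exactly when the tight span of $d$ is a metric space of covering dimension at most $n$. The case $n=1$ is the characterization of subtree distances due to Hirai (2006) for finite $X$ and to Bryant, Huber, Moulton and Spillner (2025) in general. We assume neither the triangle inequality nor any form of separability. The main step is to show that the covering dimension of a hyperconvex space equals its combinatorial dimension in the sense of Dress. We also prove an approximate version with no loss in the error term, and characterize the distances whose tight span is a metric space.
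\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Whether a metric comes from a tree can be decided by looking at four points at a time. Hirai \cite{Hirai06} discovered that the same is true of the distances between \emph{subtrees} of a tree, although these need not obey the triangle inequality. His setting is a \emph{distance space} $(X,d)$, that is, a non-empty set $X$ with a symmetric map $d:X\times X\to\R_{\geq 0}$ that is zero on the diagonal. Writing $p(x,y,z)=(d(x,y)+d(y,z)+d(z,x))/2$, his \emph{extended four-point condition} asks that
\begin{equation}\label{eq:ext4}
d(x,y)+d(z,w)\leq\max\left\{
\begin{array}{l}
d(x,y),\ d(z,w),\\
d(x,z)+d(y,w),\ d(x,w)+d(y,z),\\
p(x,y,z),\ p(x,y,w),\ p(x,z,w),\ p(y,z,w)
\end{array}\right\}
\end{equation}
for all $x,y,z,w\in X$.

The tree is found with the help of the \emph{tight span}, a construction that goes back, for metric spaces, to Isbell \cite{Isbell64} and Dress \cite{Dress84}. The tight span $T_d$ is the set of pointwise minimal elements of
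\[
P_d:=\{f\in\R^X: f(x)+f(y)\geq d(x,y)\mbox{ for all }x,y\in X\}.
\]
It carries the distance $\dinf(f,g):=\sup_{x}|f(x)-g(x)|$, and each $x\in X$ determines a subset
\[
\kappa(x):=\{f\in T_d:f(x)=0\}.
\]
For infinite $X$ the set $T_d$ may be empty and $\dinf$ may be infinite. When we say that $T_d$ \emph{is a metric space}, we mean that neither happens.

Hirai treated finite $X$. Bryant, Huber, Moulton and Spillner \cite[Thm.~3.3]{BHMS25} proved for arbitrary $X$ that \eqref{eq:ext4} holds if and only if $d$ is the distance between subtrees of a complete real tree, if and only if $T_d$ is itself a complete real tree, in which case the sets $\kappa(x)$ serve as the subtrees. They read this as saying that $T_d$ is one-dimensional, and proposed extending Dress's combinatorial dimension to distance spaces. They also left open the characterization of those $d$ for which $T_d$ is a metric space.

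In this paper we settle both questions. Put $I_m:=\{\pm1,\ldots,\pm m\}$. We say that $(X,d)$ satisfies the \emph{extended $(2n+2)$-point condition} if for every family $(x_i)_{i\in I_{n+1}}$ in $X$ there is a permutation $\alpha\neq-\id$ of $I_{n+1}$ with
\begin{equation}\label{eq:cond}
\sum_{i}d(x_i,x_{-i})\leq\sum_{i}d(x_i,x_{\alpha(i)}).
\end{equation}
For $n=1$ this is \eqref{eq:ext4}. Our main result (Theorem~\ref{thm:main}) is that, for every $n\geq0$ and every distance space, the condition holds if and only if $T_d$ is a metric space of Lebesgue covering dimension at most $n$. It is also equivalent to $d$ being the distance between externally hyperconvex subsets of some hyperconvex space of dimension at most $n$. For $n=1$ these spaces are the complete real trees and these subsets are their subtrees, so we recover the theorem of Bryant et al.

Earlier results in higher dimensions concern finite sets. For a metric, Dress \cite{Dress84} showed that \eqref{eq:cond} holds exactly when the tight spans of all \emph{finite subsets} have dimension at most $n$; see also \cite{DescombesLang15,JorgensenLang22}. The supremum of these dimensions is his \emph{combinatorial dimension}. Hirai \cite{Hirai06} gave the corresponding criterion for finite distance spaces. Two difficulties arise in passing to the whole of $T_d$. First, $T_d$ has to be shown to be a metric space. Second, $T_d$ need be neither a polyhedron nor separable, so a bound on the dimension of its finitely generated parts does not obviously bound its own. We remove the second difficulty by proving that the covering dimension of any hyperconvex space equals its combinatorial dimension (Theorem~\ref{thm:dim}). To our knowledge this is new, and so the main result is new even for metrics.

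Theorem~\ref{thm:dim} has a close relative. Kleiner \cite{Kleiner99} showed that the covering dimension of a separable space with curvature bounded above equals its geometric dimension, and conjectured that separability is not needed. Lytchak \cite{Lytchak26} has recently proved this conjecture. His argument also involves the cohomology of absolute neighbourhood retracts and free abelian groups, and we claim no priority for that general strategy. His theorem does not cover our spaces: a hyperconvex space of dimension at least two contains an $\ell_\infty$-square, and so has no upper curvature bound.\\

The paper is organized as follows.\\

\noindent\emph{Section 2} introduces hyperconvex representations, which take the place of subtree representations, and shows that the tight span provides one. It ends with a necessary and sufficient condition for $T_d$ to be a metric space (Theorem~\ref{thm:metric}).\\

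\noindent\emph{Section 3} studies the $(2n+2)$-point condition with an additive error. For metrics, a condition of this kind was introduced by J{\o}rgensen and Lang \cite{JorgensenLang22}, who showed that it passes to the tight span. With suitable weights on the permutations, we show that a distance space and its tight span satisfy it with exactly the same error (Theorem~\ref{thm:approx}). For $n=1$ this expresses the Gromov hyperbolicity constant of $T_d$ in terms of $d$.\\

\noindent\emph{Section 4} contains the topological part of the argument. The key point is that certain relative homology groups carry an integer-valued norm, obtained from tight spans of finite subsets, and are therefore free.\\

\noindent In \emph{Section 5} we prove the main result. We also show that $T_d$ embeds in every representation of the least possible finite dimension (Theorem~\ref{thm:minimal}), which extends \cite[Thm.~3.4]{BHMS25} from trees to all dimensions.

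\section{Tight spans and representations}
\label{sec:rep}

\subsection{Background}

For $f,g\in\R^X$ we write $f\preceq g$ if $f(x)\leq g(x)$ for all $x$. Taking $x=y$ in the definition of $P_d$ shows that its elements are non-negative.

\begin{thm}{\rm(\cite[Thm.~2.4]{BHMS25})}\label{thm:basic}
Let $(X,d)$ be a distance space.
\begin{enumerate}[(i)]
\item For each $h\in P_d$ there is $g\in T_d$ with $g\preceq h$.
\item A map $f\in\R^X$ lies in $T_d$ if and only if $f(x)=\sup_y(d(x,y)-f(y))$ for all $x\in X$.
\item For $f,g\in T_d$ we have $\dinf(f,g)=\sup_{x,y}(d(x,y)-f(x)-g(y))$.
\end{enumerate}
\end{thm}

Let $(Z,\rho)$ be a non-empty metric space. For non-empty subsets $A,B$ we put $\rho(A,B):=\inf\{\rho(a,b):a\in A,\,b\in B\}$, and we identify points with singletons. A non-empty set $A\subseteq Z$ is \emph{externally hyperconvex} if, whenever points $z_\gamma\in Z$ and radii $r_\gamma \geq 0$ satisfy
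\[
\rho(z_\beta,z_\gamma)\leq r_\beta+r_\gamma\quad\mbox{and}\quad\rho(z_\gamma,A)\leq r_\gamma
\]
for all $\beta,\gamma$, there is $a\in A$ with $\rho(a,z_\gamma)\leq r_\gamma$ for all $\gamma$. Singletons are externally hyperconvex. The space $Z$ is \emph{hyperconvex} if $A=Z$ has this property. A hyperconvex space is complete and geodesic, and it is a non-expansive retract of every metric space that contains it \cite{Aronszajn56,EspinolaKhamsi01}.

\begin{thm}{\rm(\cite[Prop.~1.2]{Miesch15}, \cite[Sec.~2]{MieschPavon15})}\label{thm:miesch}
In a hyperconvex space:
\begin{enumerate}[(i)]
\item the closed $r$-neighbourhood of an externally hyperconvex set is externally hyperconvex, for every $r \geq 0$;
\item the distance between two externally hyperconvex sets is attained;
\item a family of pairwise intersecting externally hyperconvex sets, one of which is bounded, has a common point.
\end{enumerate}
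\end{thm}

We use these facts in the following form.

\begin{lem}\label{lem:helly}
Let $A_\gamma$, $\gamma\in\Gamma$, be externally hyperconvex subsets of a hyperconvex space $(Z,\rho)$, and suppose $\rho(A_\beta,A_\gamma)\leq r_\beta+r_\gamma$ for all $\beta,\gamma$. If $\Gamma$ is finite or some $A_\gamma$ is bounded, then there is $z\in Z$ with $\rho(z,A_\gamma)\leq r_\gamma$ for all $\gamma$.
\end{lem}
\begin{proof}
The $r_\gamma$-neighbourhoods of the sets $A_\gamma$ are externally hyperconvex by (i). They intersect pairwise by (ii), since $Z$ is geodesic. If $\Gamma$ is finite, add a ball that meets all of them. Now apply (iii).
\end{proof}

\subsection{Hyperconvex representations}

A \emph{hyperconvex representation} of $(X,d)$ consists of a hyperconvex space $(Z,\rho)$ and externally hyperconvex subsets $\{Z_x\}_{x\in X}$ such that
\[
d(x,y)=\rho(Z_x,Z_y)\quad\mbox{for all }x,y\in X.
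\]
Its \emph{dimension} is the covering dimension $\dim Z$. We first show that the tight span provides such a representation.

\begin{lem}\label{lem:balls}
Let $\{f_\gamma\}$ be a non-empty family in $T_d$ with $\dinf(f_\beta,f_\gamma)\leq r_\beta+r_\gamma$ for all $\beta,\gamma$. Let $Y\subseteq X$, possibly empty, and let $s:Y\to\R$ satisfy
\[
s(y)+s(y')\geq d(y,y')\quad\mbox{and}\quad f_\gamma(y)\leq s(y)+r_\gamma
\]
for all $y,y'\in Y$ and all $\gamma$. Then there is $g\in T_d$ with $g\preceq s$ on $Y$ and $\dinf(g,f_\gamma)\leq r_\gamma$ for all $\gamma$.
\end{lem}
\begin{proof}
Let $h(x)$ be the infimum of the numbers $f_\gamma(x)+r_\gamma$, together with $s(x)$ if $x\in Y$. Both $(f_\beta(x)+r_\beta)+(f_\gamma(y)+r_\gamma)$ and, for $y\in Y$, $(f_\beta(x)+r_\beta)+s(y)$ are at least $f_\beta(x)+f_\beta(y)\geq d(x,y)$. Hence $h\in P_d$. Choose $g\in T_d$ with $g\preceq h$. Then $g\preceq f_\gamma+r_\gamma$, and Theorem~\ref{thm:basic}(ii) gives
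\[
g(x)=\sup_y(d(x,y)-g(y))\geq\sup_y(d(x,y)-f_\gamma(y))-r_\gamma=f_\gamma(x)-r_\gamma.\qedhere
\]
\end{proof}

Apart from external hyperconvexity, the next result is contained in \cite[Thms.~2.9 and~2.10]{BHMS25}. Lemma~\ref{lem:balls} gives all of it at once.

\begin{prop}\label{prop:rep}
If $T_d$ is a metric space, then $(T_d,\dinf)$ with the sets $\kappa(x)$ is a hyperconvex representation of $(X,d)$, and $\dinf(f,\kappa(x))=f(x)$ for all $f\in T_d$ and $x\in X$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:balls} with $Y=\emptyset$ shows that $T_d$ is hyperconvex. Next take $Y=\{x\}$ and $s(x)=0$. Applied to a single map $f$ with radius $f(x)$, the lemma shows that $\kappa(x)\neq\emptyset$ and $\dinf(f,\kappa(x))\leq f(x)$. The opposite inequality is clear. Applied to an arbitrary family, it then shows that $\kappa(x)$ is externally hyperconvex.

Finally, $\dinf(\kappa(x),\kappa(y))=\inf\{g(y):g\in\kappa(x)\}\geq d(x,y)$. Equality follows from the lemma with $Y=\{x,y\}$, $s(x)=0$, $s(y)=d(x,y)$ and a single map with a large radius.
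\end{proof}

To embed the tight span in another representation, it is enough to place one point.

\begin{lem}\label{lem:embed}
Let $(Z,\rho)$, $\{Z_x\}$ be a hyperconvex representation of $(X,d)$, and let $T_d$ be a metric space. Suppose that some $f_0\in T_d$ and $z_0\in Z$ satisfy $\rho(z_0,Z_x)\leq f_0(x)$ for all $x$. Then there is an isometric embedding $\phi:T_d\to Z$ such that
\[
\rho(\phi(f),Z_x)=f(x)\quad\mbox{for all $f\in T_d$ and $x\in X$.}
\]
For finite $X$ such an embedding always exists.
\end{lem}
\begin{proof}
Consider the non-expansive maps $\phi$ from subsets of $T_d$ to $Z$ that send $f_0$ to $z_0$ and satisfy $\rho(\phi(g),Z_x)\leq g(x)$ for all $x$ and all $g$ in their domain. By Zorn's lemma there is a maximal one. Suppose $f$ is not in its domain. Give each point $\phi(g)$ the radius $\dinf(f,g)$ and each set $Z_x$ the radius $f(x)$. As $g(x)\leq\dinf(f,g)+f(x)$ and $d(x,y)\leq f(x)+f(y)$, Lemma~\ref{lem:helly} applies, and it provides a value for $\phi(f)$. Hence $\phi$ is defined on all of $T_d$.

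For $f,g\in T_d$ and $x,y\in X$ we have
\[
d(x,y)\leq\rho(Z_x,\phi(f))+\rho(\phi(f),\phi(g))+\rho(\phi(g),Z_y).
\]
By Theorem~\ref{thm:basic}(iii), this gives $\dinf(f,g)\leq\rho(\phi(f),\phi(g))$, so $\phi$ is isometric. With $g=f$ it shows that $x\mapsto\rho(\phi(f),Z_x)$ lies in $P_d$, and this map equals $f$ by minimality.

If $X$ is finite then $T_d$ is a metric space, and Lemma~\ref{lem:helly} provides $z_0$ for any $f_0$.
\end{proof}

\subsection{When is the tight span a metric space?}

By \cite[Props.~2.6 and~2.18]{BHMS25}, $T_d$ is non-empty if and only if $X$ is the union of a countable chain of bounded sets. Finiteness of $\dinf$ can also be expressed using chains. For non-empty $A\subseteq X$ put
\[
e_A(x):=\sup\{d(x,a):a\in A\}\in[0,\infty].
\]
We call $A$ an \emph{anchor} if there is $C\in[0,\infty)$ such that
\begin{equation}\label{eq:anchor}
d(x,y)\leq e_A(x)+e_A(y)+C\quad\mbox{for all }x,y\in X.
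\end{equation}
Supersets of anchors are anchors. In a metric space every singleton is an anchor.

\begin{thm}\label{thm:metric}
Let $(X,d)$ be a distance space.
\begin{enumerate}[(i)]
\item Suppose $T_d\neq\emptyset$. Then $T_d$ is a metric space if and only if every chain $X_1\subseteq X_2\subseteq\cdots$ of non-empty sets with union $X$ has a member that is an anchor.
\item If $X$ has a finite anchor then $T_d$ is a metric space. The converse holds for countable $X$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Assume the chain condition and let $f,g\in T_d$. The sets $\{x:f(x)\leq k,\ g(x)\leq k\}$, $k=1,2,\ldots$, cover $X$, so one of them, $A$, is an anchor. For the corresponding $k$ we have $e_A\preceq f+k$ and $e_A\preceq g+k$. Hence
\[
d(x,y)-f(y)\leq e_A(x)+e_A(y)+C-f(y)\leq g(x)+2k+C,
\]
and $f\preceq g+2k+C$ by Theorem~\ref{thm:basic}(ii). By symmetry, $\dinf(f,g)<\infty$.

Conversely, let $f\in T_d$ and suppose that some chain contains no anchor. For each member $A$ and each $j$ there is $x$ with $e_A(x)\leq f(x)-j$, since otherwise \eqref{eq:anchor} holds with $C=2j$. We can therefore choose recursively a subsequence $A_1\subseteq A_2\subseteq\cdots$ of the chain and points $x_j\in A_{j+1}$ such that
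\[
s_j:=e_{A_j}(x_j)\leq f(x_j)-j.
\]
We have $d(y,x_j)\leq s_j$ for $y\in A_j$. Thus $d(x_i,x_j)\leq s_i+s_j$ for all $i,j$, and
\[
u(y):=\max\{f(y),\ \sup_j(d(y,x_j)-s_j)\}
\]
is finite for every $y$. Let $h(y)$ be the infimum of $u(y)$ and of all $s_j$ with $x_j=y$. Then $h\in P_d$. Any $g\in T_d$ with $g\preceq h$ satisfies $f(x_j)-g(x_j)\geq j$ for all $j$, so $\dinf(f,g)=\infty$.

(ii) If $A$ is a finite anchor then $e_A+C/2\in P_d$, so $T_d\neq\emptyset$. Every chain with union $X$ has a member containing $A$, so (i) applies. For the converse, apply (i) to a chain of finite sets.
\end{proof}

Countability cannot be dropped from the converse in (ii).

\begin{example}
Let $\Phi$ be the set of integer sequences $\varphi$ with $0\leq\varphi(k)\leq k$ and $\varphi(k)\to\infty$. On $X=\{y_k,z_k:k\geq1\}\cup\Phi$ put $d(y_k,z_k)=k$ and $d(\varphi,z_k)=k-\varphi(k)$, all other distances being $0$. For finite $A$ we have $d(y_k,z_k)-e_A(y_k)-e_A(z_k)\to\infty$, so there is no finite anchor.

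The map $f_0$ that equals $k$ at $z_k$ and $0$ elsewhere lies in $T_d$. Let $f\in T_d$ and put $M=\sup_k(k-f(z_k))$. If $M=\infty$, choose $k_1<k_2<\cdots$ with $k_j-f(z_{k_j})\geq2j$ and put $\varphi(k)=|\{j:k_j\leq k\}|$. Then $f(\varphi)\geq j$ for all $j$, which is impossible. So $M<\infty$, and Theorem~\ref{thm:basic}(ii) gives $\dinf(f,f_0)\leq M$. Hence $T_d$ is a metric space.
\qed\end{example}

\section{The extended $(2n+2)$-point condition}
\label{sec:cond}

For a permutation $\alpha$ of $I_m$ put
\[
c(\alpha):=|\{i:\alpha(i)\neq-i\}|+|\{i:\alpha(i)=i\}|.
\]
Let $\delta\in[0,\infty)$. We say that $(X,d)$ satisfies the extended $(2n+2)$-point condition \emph{with error $\delta$} if for every family $(x_i)_{i\in I_{n+1}}$ in $X$ there is a permutation $\alpha\neq-\id$ with
\begin{equation}\label{eq:conderr}
\sum_id(x_i,x_{-i})\leq\sum_id(x_i,x_{\alpha(i)})+\delta\,c(\alpha).
\end{equation}
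The condition for metrics in \cite{JorgensenLang22} has $2\delta$ in place of $\delta\,c(\alpha)$. The two versions agree up to a factor depending on $n$.

It is easier to work with the obstructions. A \emph{cross} of \emph{order} $m$ and \emph{width} $t>0$ consists of points $x_i\in X$ and \emph{radii} $r_i$, for $i\in I_m$, such that
\begin{equation}\label{eq:cross}
r_i+r_{-i}=d(x_i,x_{-i}),\qquad r_i\geq t,\qquad r_i+r_j\geq d(x_i,x_j)+t\quad(j\neq\pm i).
\end{equation}
The model is the set of points $\pm te_1,\ldots,\pm te_m$ in $\ell_\infty^m$, with all radii equal to $t$. Let $w_m(d)\in[0,\infty]$ be the supremum of the widths of crosses of order $m$, or $0$ if there are none. The following use of duality is familiar from the dimension criteria for finite tight spans \cite{Hirai06}.

\begin{lem}\label{lem:dual}
A distance space $(X,d)$ satisfies the extended $(2n+2)$-point condition with error $\delta$ if and only if $w_{n+1}(d)\leq\delta$.
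\end{lem}
\begin{proof}
Fix a family $(x_i)$. We have $c(-\id)=0$, and $c(\alpha)>0$ otherwise. So the family violates \eqref{eq:conderr} for all $\alpha\neq-\id$ if and only if there is $t>\delta$ such that $-\id$ maximizes $\sum_ia_{i\alpha(i)}$, where
\[
a_{i,-i}=d(x_i,x_{-i}),\qquad a_{ii}=2t,\qquad a_{ij}=d(x_i,x_j)+t\quad(j\neq\pm i).
\]
By linear programming duality for the assignment problem, $-\id$ is a maximizer if and only if there are numbers $p_i,q_j$ with $p_i+q_j\geq a_{ij}$ for all $i,j$ and with equality for $j=-i$. As $a_{ij}=a_{ji}$, we may replace both $p_i$ and $q_i$ by $r_i=(p_i+q_i)/2$. The resulting conditions are \eqref{eq:cross}.
\end{proof}

\begin{example}\label{ex:one}
Let $n=1$, write $x,y,z,w$ for $x_1,x_{-1},x_2,x_{-2}$, and put
\[
S=d(x,y)+d(z,w),\quad S'=d(x,z)+d(y,w),\quad S''=d(x,w)+d(y,z).
\]
(a) Condition \eqref{eq:cond} says that $S\leq\frac12\sum_id(x_i,x_{\alpha(i)})$ for some $\alpha\neq-\id$. The eight terms in \eqref{eq:ext4} come from the transpositions $(x\,y)$ and $(z\,w)$, the double transpositions other than $-\id$, and the $3$-cycles. The identity and the other transpositions give at most $\max\{S',S''\}$, and a $4$-cycle gives the mean of two of $S,S',S''$. Hence \eqref{eq:cond} is equivalent to \eqref{eq:ext4}.\\
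(b) Let $d$ be a metric. A cross of width $t$ on these points forces $S\geq\max\{S',S''\}+2t$. Conversely, suppose this inequality holds with $t>0$, and put
\[
r_i=\tfrac12d(x_i,x_{-i})+\tfrac14\sum_{j\neq\pm i}\big(d(x_i,x_j)-d(x_{-i},x_j)\big).
\]
For $j\neq\pm i$ the number $r_i+r_j-d(x_i,x_j)$ equals $(S-S')/2$ or $(S-S'')/2$. Also $r_i\geq t$, because $d(x_j,x_{-j})\leq d(x_j,x_i)+d(x_i,x_{-j})\leq d(x_j,x_{-j})+2r_i-2t$. So we have a cross of width $t$. Thus $w_2(d)$ is the least $\delta$ such that always $S\leq\max\{S',S''\}+2\delta$, which is Gromov's hyperbolicity constant.
\qed\end{example}

A cross leaves a trace in every representation.

\begin{lem}\label{lem:cube}
Suppose $(X,d)$ has a cross of order $m$ and width $t$, and let $(Z,\rho)$, $\{Z_x\}$ be a hyperconvex representation. Then $Z$ contains a cross of order $m$ and width $t$, and an isometric copy of the cube $[-t/2,t/2]^m\subseteq\ell_\infty^m$. In particular, $\dim Z\geq m$.
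\end{lem}
\begin{proof}
The sets $Z_{x_i}$ represent the distance $d'(i,j)=d(x_i,x_j)$ on $I_m$. By Lemma~\ref{lem:embed}, $T_{d'}$ embeds isometrically in $Z$. Let $u\in[-t,t]^m$ satisfy $|u_i|+|u_j|\leq t$ for $i\neq j$, and put $f_u(\pm i)=r_{\pm i}\pm u_i$ for $1\leq i\leq m$. By \eqref{eq:cross}, $f_u\in P_{d'}$. It is minimal because $f_u(i)+f_u(-i)=d'(i,-i)$ for all $i$. The map $u\mapsto f_u$ is isometric for the $\ell_\infty$-metric, and its domain contains both the points $\pm te_i$ and the cube.
\end{proof}

The next lemma rules out both pathologies of the tight span. The idea of enlarging a cross by one pair also appears, for metrics, in \cite[Sec.~4]{DescombesLang15}.

\begin{lem}\label{lem:anchor}
If $w_m(d)<\infty$ for some $m\geq1$, then $T_d$ is a metric space.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:metric}(ii) it suffices to find a finite anchor. Suppose there is none, and fix $t>w_m(d)$. Let $A_1$ be any singleton. Given a finite set $A_k$, there are $x_k,x_{-k}$ with
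\[
d(x_k,x_{-k})\geq e_{A_k}(x_k)+e_{A_k}(x_{-k})+2t.
\]
Choose radii $r_{\pm k}\geq e_{A_k}(x_{\pm k})+t$ with sum $d(x_k,x_{-k})$, and put $A_{k+1}=A_k\cup\{x_k,x_{-k}\}$. If $|j|<|i|$ then $x_j\in A_{|i|}$, so $r_i+r_j\geq r_i\geq d(x_i,x_j)+t$. After $m$ steps we have a cross of order $m$ and width $t$, a contradiction.
\end{proof}

We can now prove the approximate form of the characterization. The choice of points in the first step follows \cite{JorgensenLang22} and \cite[Lem.~3.2]{BHMS25}.

\begin{thm}\label{thm:approx}
Let $(X,d)$ be a distance space, $n\geq0$ and $\delta\in[0,\infty)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(X,d)$ satisfies the extended $(2n+2)$-point condition with error $\delta$;
\item $(X,d)$ has a hyperconvex representation in a space that satisfies this condition with error $\delta$;
\item $(T_d,\dinf)$ is a metric space that satisfies this condition with error $\delta$.
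\end{enumerate}
\end{thm}
\begin{proof}
We use Lemma~\ref{lem:dual} throughout.

$(i)\Rightarrow(iii)$: By Lemma~\ref{lem:anchor}, $T_d$ is a metric space. Let points $f_i\in T_d$ and radii $r_i$ form a cross of order $n+1$ and width $t$, and let $0<\epsilon<t$. By Theorem~\ref{thm:basic}(iii) we can choose points $x_i\in X$ such that
\[
d(x_i,x_{-i})\geq f_i(x_i)+\dinf(f_i,f_{-i})+f_{-i}(x_{-i})-\epsilon
\]
for all $i$. Put $s_i=f_i(x_i)+r_i\geq t$. Since $d(x_i,x_j)\leq f_i(x_i)+\dinf(f_i,f_j)+f_j(x_j)$ for all $i,j$, we obtain
\[
0\leq s_i+s_{-i}-d(x_i,x_{-i})\leq\epsilon,\qquad s_i+s_j\geq d(x_i,x_j)+t\quad(j\neq\pm i).
\]
Decrease each $s_i$ by $(s_i+s_{-i}-d(x_i,x_{-i}))/2$. This gives a cross of width $t-\epsilon$ in $(X,d)$. Hence $w_{n+1}(\dinf)\leq w_{n+1}(d)\leq\delta$.

$(iii)\Rightarrow(ii)$: This is Proposition~\ref{prop:rep}.

$(ii)\Rightarrow(i)$: By Lemma~\ref{lem:cube}, $w_{n+1}(d)\leq w_{n+1}(\rho)\leq\delta$, where $\rho$ is the metric of the representation.
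\end{proof}

In particular $d$ and $T_d$ have the same least error. By Example~\ref{ex:one}(b), if $w_2(d)$ is finite then it is exactly the hyperbolicity constant of $T_d$.

\section{The dimension of a hyperconvex space}
\label{sec:dim}

In this section we show that a hyperconvex space without crosses of order $n+1$ has covering dimension at most $n$. Homology is singular, with integer coefficients. A \emph{norm} on an abelian group $G$ is a map $\nu:G\to[0,\infty)$ that vanishes only at $0$ and satisfies
\[
\nu(a+b)\leq\nu(a)+\nu(b),\qquad\nu(ka)=|k|\,\nu(a)
\]
for all $a,b\in G$ and $k\in\Z$. It is \emph{discrete} if $\inf_{a\neq0}\nu(a)>0$.

\begin{thm}{\rm(\cite{Steprans85})}\label{thm:steprans}
An abelian group with a discrete norm is free.
\end{thm}

We also need some standard facts about dimension and absolute neighbourhood retracts (ANRs). They hold for all metrizable spaces, separable or not; see \cite{Engelking78} and \cite[Chaps.~5 and~6]{Sakai13}.

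\begin{thm}\label{thm:top}
Let $Z$ be a metrizable space.
\begin{enumerate}[(i)]
\item $\dim Z\leq n$ if and only if every continuous map from a closed subset of $Z$ to the sphere $S^n$ extends continuously to $Z$.
\item A continuous map from a closed subset of $Z$ to $S^n$ extends to an open neighbourhood. If it is null-homotopic, it extends to $Z$.
\item If $Z$ is a retract of a Banach space, then its open subsets are ANRs and have the homotopy type of CW complexes.
\end{enumerate}
\end{thm}

We begin with a norm on the top homology of a polyhedron. It records the largest multiplicity of a chain.

\begin{lem}\label{lem:poly}
Let $K$ be a compact polyhedron of dimension at most $n$, where $n\geq1$, and let $V\subseteq K$ be open.
\begin{enumerate}[(i)]
\item Each class in $H_k(K,V)$ is represented by a simplicial chain of a subdivision of $K$ whose boundary lies in a subcomplex contained in $V$. In particular, $H_k(K,V)=0$ for $k>n$.
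\item There is an integer-valued norm $\|\cdot\|$ on $H_n(K,V)$ with the following property. Let $a=\sum m_\sigma\sigma$ be an $n$-chain in a finite simplicial complex $K'$ of dimension at most $n$, with boundary in a subcomplex $L$. If $j:K'\to K$ is a continuous injection and $j(L)\subseteq V$, then $\|[j_*a]\|\leq\max_\sigma|m_\sigma|$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H_k(K,V)$ is the direct limit of the groups $H_k(K,C)$ over compact $C\subseteq V$. Each such $C$ lies in a subcomplex, contained in $V$, of a sufficiently fine subdivision. This proves (i).

Call $q\in K$ \emph{regular} if it has an open neighbourhood homeomorphic to $\R^n$, so that $H_n(K,K\setminus q)\cong\Z$. Interior points of $n$-simplices are regular. For $b\in H_n(K,C)$ and regular $q\notin C$, let $|b|_q$ be the absolute value of the image of $b$ in $H_n(K,K\setminus q)$. The supremum of $|b|_q$ over regular $q\notin C$, taken to be $0$ if there are none, can only decrease when $C$ is enlarged. Its limit as $C$ increases defines a map $\|\cdot\|$ on $H_n(K,V)$, with values in $\Z_{\geq0}\cup\{\infty\}$, that is subadditive and homogeneous.

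Suppose $\|b\|=0$. Then there is a subcomplex $C\subseteq V$ of a subdivision such that $b$ comes from a class in $H_n(K,C)$ whose value at every regular $q\notin C$ is zero. In a simplicial representative of this class, every $n$-simplex outside $C$ has coefficient zero. So $b=0$.

Now let $a$ and $j$ be as in (ii). Put $C=j(L)$ and $b=[j_*a]\in H_n(K,C)$, and let $q\notin C$ be regular. Choose a small open $n$-ball $D$ around $q$ that avoids $C$. Then $|b|_{q'}=|b|_q$ for all $q'\in D$. The image under $j$ of the $(n-1)$-skeleton of $K'$ has dimension at most $n-1$, so we can choose $q'\in D$ outside it. If $q'\notin j(K')$ then $|b|_{q'}=0$. Otherwise $q'$ has a unique preimage, which is interior to an $n$-simplex $\sigma$. By invariance of domain, $j$ is a local homeomorphism there, and $|b|_{q'}=|m_\sigma|$. This proves the inequality in (ii). Taking $j$ to be the identity and using (i) shows that $\|\cdot\|$ is finite.
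\end{proof}

Next we approximate a hyperconvex space by polyhedra.

\begin{lem}\label{lem:finite}
Let $(Z,\rho)$ be hyperconvex with $w_{n+1}(\rho)=0$. For each non-empty finite $Y\subseteq Z$ there are a set $K_Y$ with $Y\subseteq K_Y\subseteq Z$ and a non-expansive retraction $\pi_Y:Z\to K_Y$ such that
\begin{enumerate}[(i)]
\item $K_Y$ is homeomorphic to a compact polyhedron of dimension at most $n$;
\item if $Y\subseteq Y'$ then $\pi_{Y'}$ is isometric on $K_Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the tight span of $(Y,\rho)$. Lemma~\ref{lem:embed}, applied to the singletons of $Y$, gives an isometric embedding $\phi:T\to Z$ with $\rho(\phi(f),y)=f(y)$ for all $y\in Y$. Put $K_Y=\phi(T)$. This set contains $y=\phi(\rho(y,\cdot))$ for each $y\in Y$. It is hyperconvex by Proposition~\ref{prop:rep}, so $\pi_Y$ exists.

(i) This is Dress's argument \cite{Dress84}; see also \cite[Sec.~4]{DescombesLang15}. The space $T$ is the union of the bounded faces of a polyhedron in $\R^Y$. For $f$ in the relative interior of such a face, join $x$ and $y$ when $f(x)+f(y)=\rho(x,y)$, allowing loops. This graph has no isolated vertices, and the dimension of the face is its number of bipartite components. If there were $n+1$ of these, we could pick an edge $\{x_i,x_{-i}\}$ in each. The radii $r_i=f(x_i)$ would be positive, as bipartite components have no loops, and $r_i+r_j>\rho(x_i,x_j)$ would hold for $j\neq\pm i$. This would be a cross of order $n+1$.

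(ii) Let $p,q\in K_Y$. By Theorem~\ref{thm:basic}(iii) there are $x,y\in Y$ with $\rho(x,y)=\rho(x,p)+\rho(p,q)+\rho(q,y)$. The map $\pi_{Y'}$ is non-expansive and fixes $x$ and $y$, so it cannot shorten any of the three terms.
\end{proof}

\begin{prop}\label{prop:free}
Let $(Z,\rho)$ be hyperconvex with $w_{n+1}(\rho)=0$, where $n\geq1$, and let $U\subseteq Z$ be open. Then $H_k(Z,U)=0$ for $k>n$, and $H_n(Z,U)$ is free.
\end{prop}
\begin{proof}
Embed $Z$ isometrically in the Banach space $\ell_\infty(Z)$, and let $R$ be a non-expansive retraction onto $Z$. The homotopy
\[
(z,s)\mapsto R\big((1-s)z+s\,\pi_Y(z)\big)
\]
joins the identity of $Z$ to $\pi_Y$ and moves each $z$ by at most $\rho(z,\pi_Y(z))\leq2\rho(z,Y)$. We say that a statement holds \emph{for large $Y$} if it holds for all finite $Y$ containing some fixed finite set. If $C\subseteq U$ is compact then, for large $Y$, the homotopy keeps $C$ inside $U$. Indeed, it is enough that $Y$ contains a sufficiently fine net of $C$.

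Let $c\in H_k(Z,U)$ be represented by a singular chain $a$ with boundary in $U$. For large $Y$, the chain $(\pi_Y)_*a$ defines a class
\[
c_Y\in H_k(K_Y,K_Y\cap U),
\]
and the homotopy shows that the inclusion of $K_Y$ in $Z$ sends $c_Y$ to $c$. Two representatives of $c$ differ by a boundary and a chain in $U$, so they give the same $c_Y$ for large $Y$. It follows that $(c+c')_Y=c_Y+c'_Y$ for large $Y$. If $k>n$ then $c_Y=0$ by Lemma~\ref{lem:poly}(i), and so $c=0$.

For $k=n$, use the norms of Lemma~\ref{lem:poly}(ii) to define
\[
\nu(c):=\inf_{Y_0}\ \sup_{Y\supseteq Y_0}\|c_Y\|.
\]
This map is subadditive and homogeneous. If $c\neq0$ then $c_Y\neq0$ for large $Y$, so $\nu(c)\geq1$.

It remains to show that $\nu(c)$ is finite. Choose $Y_0$ such that $c$ is the image of $c_{Y_0}$. By Lemma~\ref{lem:poly}(i), $c$ is represented by a simplicial chain $a=\sum m_\sigma\sigma$ in a triangulation of $K_{Y_0}$, with boundary in a subcomplex $L\subseteq U$. For large $Y$ we have $c_Y=[(\pi_Y)_*a]$ and $\pi_Y(L)\subseteq U$, and $\pi_Y$ is injective on $K_{Y_0}$ by Lemma~\ref{lem:finite}(ii). Hence $\|c_Y\|\leq\max_\sigma|m_\sigma|$ for large $Y$. So $\nu$ is a discrete norm, and Theorem~\ref{thm:steprans} applies.
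\end{proof}

\begin{thm}\label{thm:dim}
A hyperconvex space $(Z,\rho)$ has covering dimension at most $n$ if and only if it satisfies the extended $(2n+2)$-point condition.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual}, the condition means that $w_{n+1}(\rho)=0$. If it fails then $\dim Z\geq n+1$, by Lemma~\ref{lem:cube} applied to the representation of $Z$ by its singletons.

Suppose that it holds. If $n=0$ then $Z$ is a point, so let $n\geq1$. Let $A\subseteq Z$ be closed and non-empty, and let $\psi:A\to S^n$ be continuous. Extend $\psi$ to an open set $U\supseteq A$. As a retract of a Banach space, $Z$ is contractible, so $\widetilde H_k(U)\cong H_{k+1}(Z,U)$. By Proposition~\ref{prop:free}, $\widetilde H_k(U)=0$ for $k\geq n$ and $\widetilde H_{n-1}(U)$ is free. The universal coefficient theorem now gives
\[
H^k(U;G)=0\quad\mbox{for all $k\geq n$ and all abelian groups $G$.}
\]
Since $\pi_k(S^n)=0$ for $k<n$, all the groups $H^k(U;\pi_k(S^n))$ with $k\geq1$ vanish. By Theorem~\ref{thm:top}(iii), $U$ has the homotopy type of a CW complex. Obstruction theory, in the form of \cite[Cor.~4.73]{Hatcher02} applied to the cone over this complex, shows that every map $U\to S^n$ is null-homotopic. So $\psi$ is null-homotopic on $A$ and extends to $Z$ by Theorem~\ref{thm:top}(ii). Hence $\dim Z\leq n$ by Theorem~\ref{thm:top}(i).
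\end{proof}

\section{Characterization of $n$-dimensional distances}
\label{sec:main}

We now have everything needed for the main result.

\begin{thm}\label{thm:main}
Let $(X,d)$ be a distance space and $n\geq0$ an integer. The following are equivalent:
\begin{enumerate}[(i)]
\item $(X,d)$ satisfies the extended $(2n+2)$-point condition \eqref{eq:cond};
\item $(X,d)$ has a hyperconvex representation of dimension at most $n$;
\item $(T_d,\dinf)$ is a metric space of covering dimension at most $n$;
\item $(T_d,\dinf)$ with the sets $\{\kappa(x)\}_{x\in X}$ is a hyperconvex representation of $(X,d)$ of dimension at most $n$.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\Rightarrow(iii)$: By Theorem~\ref{thm:approx} with $\delta=0$, $T_d$ is a metric space that satisfies the extended $(2n+2)$-point condition. It is hyperconvex by Proposition~\ref{prop:rep}, so $\dim T_d\leq n$ by Theorem~\ref{thm:dim}.

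$(iii)\Rightarrow(iv)$: Apply Proposition~\ref{prop:rep}.

$(iv)\Rightarrow(ii)$: Take $Z=T_d$.

$(ii)\Rightarrow(i)$: By Lemma~\ref{lem:cube}, $(X,d)$ has no cross of order $n+1$. Now apply Lemma~\ref{lem:dual}.
\end{proof}

Condition (i) involves only $2n+2$ points at a time, which has the following consequence.

\begin{cor}\label{cor:sup}
Let $(X,d)$ be a distance space, and let $N$ be the supremum of the dimensions of the tight spans of its finite subspaces. If $N<\infty$ then $T_d$ is a metric space. Whenever $T_d$ is a metric space, $\dim T_d=N$.
\end{cor}

For metric spaces, both $N$ and $\dim T_d$ have been used as the definition of combinatorial dimension (compare \cite{DescombesLang15} with \cite[Def.~5.3]{Haettel22}). Corollary~\ref{cor:sup} shows that the two definitions agree.

\begin{example}
(a) Let $n=1$. By Theorem~\ref{thm:dim}, the hyperconvex spaces of dimension at most one are those that satisfy the four-point condition, that is, the complete real trees \cite{Dress84,EspinolaKirk06}. An externally hyperconvex subset of such a tree is complete and geodesic, and so is a subtree. Conversely, let $S$ be a subtree, and let $z_\gamma$ and $r_\gamma$ be as in the definition of external hyperconvexity. The corresponding balls have a common point $p$. Let $p'$ be the point of $S$ nearest to $p$. For each $\gamma$, either $p'$ is also the point of $S$ nearest to $z_\gamma$, or it lies on the geodesic from $z_\gamma$ to $p$. In both cases $\rho(z_\gamma,p')\leq r_\gamma$. Together with Example~\ref{ex:one}(a), this shows that the case $n=1$ of Theorem~\ref{thm:main} is \cite[Thm.~3.3]{BHMS25}.\\
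(b) For $n\geq2$ it is not enough to ask that the sets $Z_x$ be hyperconvex. In $\ell_\infty^2$ take $m$ pairs of distinct parallel lines, with $m$ different slopes. Each line is isometric to $\R$ and hence hyperconvex. Two of the lines are at positive distance only if they form a pair. Giving each line half the distance to its partner as radius, we obtain a cross of order $m$, and $m$ is arbitrary.
\qed\end{example}

Finally, we show that the tight span is contained in every representation of the least possible dimension.

\begin{thm}\label{thm:minimal}
Let $(X,d)$ be a distance space such that $T_d$ is a metric space of finite dimension $n$, and let $(Z,\rho)$, $\{Z_x\}$ be a hyperconvex representation of dimension $n$. Then there is an isometric embedding $\phi:T_d\to Z$ such that $\phi(\kappa(x))=Z_x\cap\phi(T_d)$ for all $x\in X$.
\end{thm}
\begin{proof}
If $n=0$ then both spaces are points, so let $n\geq1$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, $(X,d)$ has a cross of order $n$, say with points $x_i$, radii $r_i$ and width $t$. By Lemma~\ref{lem:helly}, the set
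\[
Q=\{z\in Z:\rho(z,Z_{x_i})\leq r_i\mbox{ for all }i\in I_n\}
\]
is non-empty. Suppose it contains distinct points $p$ and $q$. Then the sets $Z_{x_i}$, $\{p\}$ and $\{q\}$ represent a distance space in $Z$. Giving $p$ and $q$ the radius $r=\rho(p,q)/2$, we obtain a cross of order $n+1$ and width $\min\{t,r\}$ in this space. This contradicts Lemma~\ref{lem:cube}. Hence $Q$ is a single point $z_0$.

By Proposition~\ref{prop:rep} and Lemma~\ref{lem:helly}, there is $f_0\in T_d$ with $f_0(x_i)\leq r_i$ for all $i$. Let $x\in X$. Since $d(x,x_i)\leq f_0(x)+r_i$, Lemma~\ref{lem:helly} gives a point of $Q$ within distance $f_0(x)$ of $Z_x$. So $\rho(z_0,Z_x)\leq f_0(x)$ for all $x$. Lemma~\ref{lem:embed} now provides $\phi$, and as $Z_x$ is closed, $\phi(f)\in Z_x$ if and only if $f(x)=0$.
\end{proof}

The assumption on $\dim Z$ cannot be removed: in \cite[Ex.~3.5]{BHMS25} the tight span is a point, $Z$ is a half-line, and no such embedding exists.

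The proof of Theorem~\ref{thm:dim} yields covers of small multiplicity but gives no control on their Lebesgue numbers. We have not been able to decide whether the extended $(2n+2)$-point condition also bounds the Assouad--Nagata dimension of $T_d$ when $n\geq2$.

\end{document}
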